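\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\NA}{{\rm NA}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\dc}{{\rm d^c}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Fut}{{\rm Fut}}
\newcommand{\triv}{{\rm triv}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bfE}{{\bf E}}
\newcommand{\bfH}{{\bf H}}
\newcommand{\bfJ}{{\bf J}}
\newcommand{\bfM}{{\bf M}}
\newcommand{\bfR}{{\bf R}}
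\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Geodesic rays and stability for models\\ via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short common proof of two theorems of Chi Li: geodesic rays of
finite Mabuchi slope are maximal, and $\bG$-uniform K-stability for models
implies the existence of a constant scalar curvature K\"ahler metric. The ray
is approximated by explicit Fubini--Study rays and explicit models, and the
errors are bounded by Jensen's inequality. The approximation solves no
Monge--Amp\`ere equation, complex or non-Archimedean, and uses no slope
formula for the entropy of the ray.
\end{abstract}

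\tableofcontents

\section{Introduction and main results}

Let $(X,L)$ be a polarized projective manifold of dimension $n$. The
Yau--Tian--Donaldson conjecture asks for an algebraic condition that decides
whether $c_1(L)$ contains a constant scalar curvature K\"ahler (cscK) metric.
By the work of Chen--Cheng \cite{CC}, such a metric exists when the Mabuchi
functional $\bfM$ is coercive. In the variational approach of
Berman--Boucksom--Jonsson \cite{BBJ}, failure of coercivity produces a geodesic
ray, and one must then replace this ray by an algebraic object. Li carried this
out in \cite{Li}. We give a simpler proof of the two main theorems of that
paper, each in its full generality. The notation is explained in
section~\ref{sec-prelim}.

For a functional ${\bf F}$ and a ray $U=\{u_s\}$, write
${\bf F}'^\infty(U)=\lim_{s\to\infty}{\bf F}(u_s)/s$. The first theorem is the
following.

\begin{thm}[Li]\label{thm-max}
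A finite energy geodesic ray $U$ with $\bfM'^\infty(U)<\infty$ is maximal, and
$\bfE'^\infty(U)=\bfE^\NA(U_\NA)$.
\end{thm}

For the second, fix a reductive subgroup $\bG=\bK^\bC$ of
${\rm Aut}(X,L)_0$, with $\bK$ compact. Let $\bT$ be the identity component of
its center, $N_\bZ={\rm Hom}(\bC^*,\bT)$ and $N_\bR=N_\bZ\otimes\bR$.

\begin{defn}\label{def-stable}
The pair $(X,L)$ is $\bG$-uniformly K-stable for models if, for some
$\gamma>0$, the non-Archimedean metric $\phi$ of every normal
$\bG$-equivariant model satisfies
\[
\bfM^\NA(\phi)\ge\gamma\,\bfJ^\NA_\bT(\phi),\qquad
\bfJ^\NA_\bT(\phi):=\inf_{\xi\in N_\bR}\bfJ^\NA(\phi_\xi).
\]
\end{defn}

\begin{thm}[Li]\label{thm-exist}
Suppose that $(X,L)$ is $\bG$-uniformly K-stable for models. Then $\bfM$ is
$\bG$-coercive, and $c_1(L)$ contains a cscK metric.
\end{thm}

We deduce Theorem~\ref{thm-exist} from a quantitative statement about a single
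ray.

\begin{thm}\label{thm-model}
Let $U$ be a $\bK$-invariant sup-normalized geodesic ray with
$\bfM'^\infty(U)<\infty$. There are a constant $C$ and, for all large $m$,
smooth $\bG$-equivariant models whose metrics $\phi_m$ satisfy
\[
\bfM^\NA(\phi_m)\le \bfM'^\infty(U)+\frac{C}{\sqrt m},\qquad
\bfJ_\bT^\NA(\phi_m)\ge\inf_{\xi\in N_\bR}\bfJ'^\infty(U_\xi)-\frac Cm .
\]
\end{thm}

Here is the argument. Let $h$ be the upper slope of the entropy along $U$. The
$L^2$ sections of $NL$ define a test configuration $\rho$ lying above $U$. On a
resolution $\cX$ of $\rho$, add $\eps K^{\log}_{\cX/X\times\bC}$ to the
polarization, and let $\phi$ be the metric of the resulting model. We prove
\begin{equation}\label{eq-chain}
\eps\,\bfH^\NA(\phi)\ \le\ \bfE^\NA(\phi)-\bfE^\NA(\rho)\ \le\
\bfE^\NA(\phi)-\bfE'^\infty(U)\ \le\ \eps h+\frac{C_0}{N}.
\end{equation}
The first inequality is the orthogonality property of envelopes, the second is
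monotonicity, and the third is Jensen's inequality. The case $\eps=0$ gives
Theorem~\ref{thm-max}. The case $\eps=1/m$, $N=m^2$ gives
Theorem~\ref{thm-model}.

Let us compare this with earlier proofs. The use of Jensen's inequality for
maximality is Li's idea. In \cite{Li} it is applied to the difference between
$U$ and an auxiliary maximal ray. This requires the construction of maximal
rays in \cite{BBJ} and the valuative description of multiplier ideals in
\cite{BFJ08}. We apply it to a Fubini--Study ray instead. Both inputs then
disappear, and we get the rate $1/N$. For existence, \cite{Li} goes on to
prove slope formulas for twisted energies along maximal rays and a lower bound
for the entropy slope. It then regularizes the non-Archimedean entropy in two
steps by means of the non-Archimedean Calabi--Yau theorem. That theorem is also
used in the extensions by Boucksom--Jonsson \cite{BJ25} and
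Mesquita-Piccione--Witt Nystr\"om \cite{MW}. None of these steps is needed
below.

The closest work is that of Darvas--Zhang. The models that we use are their
\emph{log discrepancy models}, and they proved in \cite{DZ25} that it suffices
to test stability on these. Their approach builds on Theorem~\ref{thm-max} and
on a quantized entropy, which is defined by solving Aubin--Yau equations and
for which they develop a radial theory. In \cite{DZ26} they identify the
non-Archimedean entropy as the derivative of the energy along the envelopes
$P(\phi+\eps A_X)$, which they trace back to work of Xia. This gives a
regularization that avoids the non-Archimedean Calabi--Yau theorem. The first
inequality in \eqref{eq-chain} belongs to this circle of ideas; see also
\cite{Pap}. Our contribution is to observe that the model can be compared
directly with the given ray. As a result the quantized entropy, the
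differentiation of the energy, and the entropy of $U_\NA$ never enter.

\begin{rem}
We quote the following general results: the Ohsawa--Takegoshi theorem,
resolution of singularities, the slope formulas for the energy of test
configurations, and the continuity and orthogonality of non-Archimedean
envelopes. The passage from Theorem~\ref{thm-model} to
Theorem~\ref{thm-exist} also uses the convexity and compactness properties of
$\bfM$ and the theorem of Chen--Cheng, as earlier proofs do. No result of
\cite{Li}, or of the later papers just discussed, is used. We do not address the
further reduction from models to test configurations, due to Trusiani
\cite{Tru}.
\end{rem}

Section~\ref{sec-prelim} states the quoted results and proves two elementary
lemmas. Theorems~\ref{thm-max}, \ref{thm-model} and \ref{thm-exist} are proved
in sections~\ref{sec-max}, \ref{sec-model} and \ref{sec-exist} respectively.

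\section{Preliminaries}\label{sec-prelim}

\subsection{Functionals and geodesic rays}

Fix a $\bK$-invariant Hermitian metric $|\cdot|$ on $L$ with K\"ahler
curvature $\omega$. (For Theorem~\ref{thm-max}, take $\bG$ trivial.) We identify
a potential $u$ with the metric $|\cdot|^2e^{-u}$. Put $\omega_u=\omega+\ddc u$,
$V=L^n$, $\nu=\omega^n/V$ and $\MA(u)=\omega_u^n/V$. All functionals are
normalized by $V$.

Let $(\cE^1,d_1)$ be the space of finite energy potentials
\cite{GZ17,Dar15}. Its elements have zero Lelong numbers. The functionals $\bfE$
and $\bfR$ vanish at $0$ and satisfy
\begin{align}
\bfE(v)-\bfE(u)&=\frac1{(n+1)V}\sum_{a=0}^n\int_X(v-u)\,
 \omega_u^a\wedge\omega_v^{n-a}\ \le\ \int_X(v-u)\MA(u),\label{eq-E}\\
\bfR(v)-\bfR(u)&=-\frac1V\sum_{a=0}^{n-1}\int_X(v-u)\,
 {\rm Ric}(\omega)\wedge\omega_u^a\wedge\omega_v^{n-1-a}.\label{eq-R}
\end{align}
In particular,
\begin{equation}\label{eq-neg}
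\int_X(-u)\MA(u)\le-(n+1)\bfE(u)\qquad\text{if }u\le0.
\end{equation}
The energy $\bfE$ is upper semicontinuous in $L^1$. If $u\le v$, then
$\bfE(v)-\bfE(u)=d_1(u,v)$. Let $\bfH(u)\in[0,\infty]$ be the entropy of
$\MA(u)$ relative to $\nu$, and set
\[
\bfM=\bfH+\cJ,\qquad \cJ=\bfR+\underline S\,\bfE,\qquad
\bfJ(u)=\sup_Xu-\bfE(u),
\]
where $\underline S=-nK_X\cdot L^{n-1}/V$. These three functionals are
unchanged when a constant is added to $u$. Our $\bfJ$ differs from Aubin's
functional by a bounded term, which affects neither slopes nor coercivity.

Let $\bB$ be the unit disc, with coordinate $t$, and put $s=-\log|t|^2$. A
\emph{psh ray} is a family $W=\{w_s\}_{s>0}$ in $\cE^1$ such that
$W(x,t)=w_s(x)$ is $\omega$-psh on $X\times(\bB\setminus\{0\})$. It has
\emph{linear growth} if $w_s\le C(1+s)$. Geodesics are the finite energy psh
geodesics of \cite{Dar15,BBJ}, and geodesic rays start at $0$. The symbol
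$O(1)$ denotes a quantity bounded on $X\times\{s\ge1\}$.

An element $g\in\bT$ acts on metrics by pull-back. We write $g\cdot u$ for the
resulting $d_1$-isometric action on potentials. It satisfies
\begin{equation}\label{eq-action}
g\cdot v-g\cdot u=g^*(v-u),\qquad
\bfE(g\cdot v)-\bfE(g\cdot u)=\bfE(v)-\bfE(u).
\end{equation}
For $\xi\in N_\bR$, let $g_\xi(s)$ be the real one-parameter subgroup whose
pull-back multiplies a section of weight $\alpha$ by
$e^{\langle\alpha,\xi\rangle s/2}$. If $U$ is a $\bK$-invariant geodesic
starting at $0$, then so is $U_\xi=\{g_\xi(s)\cdot u_s\}$. We say that $\bfM$
is \emph{$\bG$-coercive} if there are $\gamma',C>0$ such that
\[
\bfM(u)\ge\gamma'\,\bfJ_\bT(u)-C,\qquad
\bfJ_\bT(u):=\inf_{g\in\bT}\bfJ(g\cdot u),
\]
for all $\bK$-invariant K\"ahler potentials $u$. We use the following facts.

\begin{enumerate}
\item[(A1)] $\bfE$ is convex along psh rays. Along a geodesic starting at $0$,
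both $\bfE(u_s)$ and $\sup_Xu_s$ are linear in $s$
\cite{Dar17}, \cite[\S1]{BBJ}. The geodesic is \emph{sup-normalized} if
$\sup_Xu_s=0$.
\item[(A2)] $\bfM$ is $d_1$-lower semicontinuous and convex along geodesics,
and $d_1$-limits of geodesics are geodesics \cite{BB,BDL}. The sets
$\{\sup_Xu=0,\ \bfH(u)\le C\}$ are $d_1$-compact \cite[Theorem 2.17]{BBEGZ}.
\item[(A3)] If $\bfM$ is $\bG$-coercive, then a cscK metric exists \cite{CC}.
See \cite{He,His16} for the formulation with symmetries.
\item[(A4)] There is an integer $k_0=k_0(X,\omega)\ge1$ with the following
property. Let $U\le0$ be a psh ray, let $k\ge1$, and let $p=(x,t)$ be a point
with $s\ge1$ and $U(p)>-\infty$. Then some holomorphic section $F$ of
$(k+k_0)L$ over $X\times\bB$ satisfies
\[
|F(p)|^2=e^{kU(p)},\qquad\int_{X\times\bB}|F|^2e^{-kU}\le C,
\]
with $C$ independent of $p$.
\end{enumerate}
Statement (A4) is the Ohsawa--Takegoshi theorem \cite{OT}. One extends first
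from $p$ to $X\times\{t\}$, as in \cite[Appendix]{GZ05}, and then to
$X\times\bB$, as in \cite{Siu}.

\subsection{Non-Archimedean theory}

We follow \cite{BHJ17,BBJ,BJ22}. The Berkovich space $X^\NA$ is compact
Hausdorff. It contains the dense subset $X^{\rm div}$ of divisorial
valuations, among which we count the trivial valuation $v_\triv$. Metrics are
regarded as functions on $X^\NA$. Let $G(v)$ be the Gauss extension of $v$ to
$X\times\bC$. A psh ray $W$ of linear growth defines
\[
W_\NA(v)=-G(v)(W),\qquad v\in X^{\rm div}.
\]
Here $G(v)(W)$ is the generic Lelong number, normalized so that
$G(v)(\log|t|^2)=1$. A geodesic ray $U$ is \emph{maximal} if $W\le U$ for every
psh ray $W$ of linear growth with $W_\NA\le U_\NA$ and $\lim_{s\to0}w_s\le0$.

An \emph{SNC model} is a smooth projective $\bC^*$-equivariant modification
$\pi:\cX\to X\times\bC$, which is an isomorphism over $\bC^*$, and whose
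central fiber $\cX_0=\sum b_iE_i$ has simple normal crossing support. Its
\emph{vertices} are the points $v_i\in X^{\rm div}$ with
$G(v_i)=b_i^{-1}\ord_{E_i}$. A $\bQ$-divisor $D=\sum d_iE_i$ determines three
objects:
\begin{itemize}
\item a model $(\cX,\cL=\pi^*L+D)$, with no positivity imposed on $\cL$;
\item a continuous function $f_D(v)=G(v)(D)$ on $X^\NA$, with
$f_D(v_i)=d_i/b_i$;
\item a \emph{Green function} $\Gamma=\{\Gamma_s\}$, unique up to $O(1)$. This is
a smooth $S^1$-invariant function on $X\times\bC^*$ that is locally of the form
$-\sum d_i\log|z_i|^2+O(1)$ on $\cX$, where $E_i=\{z_i=0\}$.
\end{itemize}

Nonzero sections $\sigma_i\in H^0(X,NL)$ without common zero, together with
integers $\lambda_i$, define a function and a smooth psh ray:
\begin{equation}\label{eq-FS}
\chi(v)=\frac1N\max_i\bigl(-v(\sigma_i)-\lambda_i\bigr),\qquad
\chi_s=\frac1N\log\sum_ie^{-\lambda_is}|\sigma_i|^2 .
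\end{equation}
These functions $\chi$ form the space $\cH^\NA$ of metrics of semiample test
configurations. It is stable under maxima, and $\{\chi_s\}_\NA=\chi$. On a log
resolution of the fractional ideal $(t^{\lambda_i}\sigma_i)$ we have
$\chi=f_D$, and $\{\chi_s\}$ is a Green function of $D$. By definition,
\[
\bfE^\NA(U_\NA)=\inf\{\bfE^\NA(\chi):\chi\in\cH^\NA,\ \chi\ge U_\NA\}.
\]

For $f\in C^0(X^\NA)$, put $P(f)=\sup\{\chi\in\cH^\NA:\chi\le f\}$. The metric of
the model $(\cX,\pi^*L+D)$, that is, the metric of its filtration, is
$\phi=P(f_D)$. With $A_X\ge0$ the log discrepancy, its invariants are
\[
\bfM^\NA=\bfH^\NA+\cJ^\NA,\quad
\bfH^\NA(\phi)=\int A_X\,\MA^\NA(\phi),\quad
\bfJ^\NA(\phi)=\sup\phi-\bfE^\NA(\phi),
\]
where $\cJ^\NA=\bfR^\NA+\underline S\,\bfE^\NA$. We use the following facts.

\begin{enumerate}
\item[(N1)] For $\chi\in\cH^\NA$ and ${\bf F}\in\{\bfE,\cJ,\bfJ\}$ we have
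${\bf F}(\chi_s)/s\to{\bf F}^\NA(\chi)$ \cite{BHJ19}. On continuous psh
functions, these ${\bf F}^\NA$ are continuous for uniform convergence, and
$\int(\phi-\phi')\MA^\NA(\phi)\le\bfE^\NA(\phi)-\bfE^\NA(\phi')$ \cite{BJ22}.
\item[(N2)] $P(f_D)$ is a uniform limit of functions $\chi\in\cH^\NA$ with
$\chi\le f_D$, namely those given by the relative base ideals of multiples of
$\cL$ \cite[\S8]{BFJ16}, \cite{BJ22}. They are $\bG$-invariant when the model
is $\bG$-equivariant.
\item[(N3)] (Orthogonality.) For $f\in C^0(X^\NA)$, the function $P(f)$ is
continuous and psh, and $\int(f-P(f))\,\MA^\NA(P(f))=0$ \cite{BFJ15,BJ22}.
\end{enumerate}

Finally we recall twists \cite{His16}. If $\chi$ is $\bT$-invariant, the
$\sigma_i$ in \eqref{eq-FS} may be taken to be weight vectors, with weights
$\alpha_i$. The twist $\chi_\xi$ is obtained by replacing $\lambda_i$ with
$\lambda_i-\langle\alpha_i,\xi\rangle$, and its ray is
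$\{g_\xi(s)\cdot\chi_s\}$. (The sign of $\xi$ plays no role below.) Twisting
preserves uniform distances, so it extends to uniform limits. Approximating
real weights by rational ones, we get from (N1) that
\begin{equation}\label{eq-twist}
\bfJ^\NA(\chi_\xi)=\lim_{s\to\infty}\bfJ(g_\xi(s)\cdot\chi_s)/s,\qquad
\xi\in N_\bR .
\end{equation}

\subsection{Two elementary lemmas}

The first lemma is standard; compare \cite[\S4]{BBJ}.

\begin{lem}\label{lem-lelong}
Let $D$ and $\Gamma$ be as above, and let $W$ be a psh ray of linear growth.
The following are equivalent:
\begin{enumerate}
\item[(i)] $W_\NA\le f_D$ at the vertices of $\cX$;
\item[(ii)] $w_s\le\Gamma_s+O(1)$;
\item[(iii)] $W_\NA\le f_D$ on $X^{\rm div}$.
\end{enumerate}
In particular, for $\chi\in\cH^\NA$ we have $W_\NA\le\chi$ if and only if
$w_s\le\chi_s+O(1)$.
\end{lem}

\begin{proof}
Subtracting $cs$ from $W$ and $c\cX_0$ from $D$, we may assume that $W$ is
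bounded above. It then extends across $t=0$. Condition (i) says that the generic
Lelong number of $\pi^*W$ along $E_i$ is at least $-d_i$. By Siu's decomposition,
$\pi^*W+\sum d_i\log|z_i|^2$ is then locally quasi-psh on $\cX$, hence locally
bounded above. This gives (ii) by compactness. Comparing Lelong numbers on higher
models shows that (ii) implies (iii), and (iii) contains (i).
\end{proof}

The second lemma controls the energy part of $\bfM$. Estimates of this type go
back to \cite{BBGZ}. For ordered potentials, one application of the
Cauchy--Schwarz inequality is enough.

\begin{lem}\label{lem-J}
There is $C=C(X,\omega)$ such that all $u\le v\le0$ in $\cE^1$ satisfy
\[
|\cJ(v)-\cJ(u)|\le C\,\bigl(\bfE(v)-\bfE(u)\bigr)^{1/2}\,|\bfE(u)|^{1/2}.
\]
In particular, $|\cJ(u)|\le C|\bfE(u)|$ for $u\le0$.
\end{lem}

\begin{proof}
By truncation we may assume that $u$ and $v$ are bounded. Put
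\[
w=v-u,\quad \delta=\bfE(v)-\bfE(u),\quad \ell=-\bfE(u),\quad
\Theta=\frac1V\sum_{a=0}^{n-1}\omega_u^a\wedge\omega_v^{n-1-a}.
\]
Since $0\le\delta\le\ell$, by \eqref{eq-R} it suffices to bound
\[
\int w\,\omega\wedge\Theta=\int w\,\omega_u\wedge\Theta
+\int\dd w\wedge\dc u\wedge\Theta
\]
by $C\sqrt{\delta\ell}$. The first term is at most $(n+1)\delta$ by
\eqref{eq-E}. For the same reason,
\[
\int\dd w\wedge\dc w\wedge\Theta=\int w\,(\omega_u-\omega_v)\wedge\Theta
\le(n+1)\delta .
\]
Let $p=(u+v)/2$. Then $-u\le-2p$, $\omega_u\wedge\Theta\le2^n\MA(p)$ and
$\bfE(p)\ge-\ell$. So \eqref{eq-neg} gives
\[
\int\dd u\wedge\dc u\wedge\Theta\le\int(-u)\,\omega_u\wedge\Theta
\le2^{n+1}\int(-p)\MA(p)\le2^{n+1}(n+1)\ell .
\]
The Cauchy--Schwarz inequality now bounds the second term.
\end{proof}

\section{Fubini--Study approximation and maximality}\label{sec-max}

In this section and the next, $U$ is a sup-normalized geodesic ray with
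$\bfM'^\infty(U)<\infty$. Write
\[
\bfE(u_s)=-\ell s,\qquad h=\limsup_{s\to\infty}\bfH(u_s)/s,\qquad
C_0=h+1+(n+1)k_0\ell .
\]
Lemma~\ref{lem-J} gives $|\cJ(u_s)|\le C\ell s$, so $h$ is finite.

The next lemma is Demailly's approximation \cite{Dem}, in the setting of
\cite[\S5]{BBJ}, written in terms of global sections. See \cite{DX} for related
$L^2$ filtrations along rays. The lemma does not use the finiteness of $h$.

\begin{lem}\label{lem-approx}
Let $N=k+k_0$ with $k\ge1$. There is $\rho\in\cH^\NA$, given as in
\eqref{eq-FS} by sections $\sigma_i$ of $NL$ and integers $\lambda_i\ge0$, such
that
\begin{equation}\label{eq-approx}
u_s\le\rho_s+O(1),\qquad
\int_0^\infty\!\!\int_Xe^{N\rho_s-ku_s-s}\,\nu\,ds<\infty .
\end{equation}
If $U$ is $\bK$-invariant, the ideal $(t^{\lambda_i}\sigma_i)$ is
$\bG$-invariant.
\end{lem}

\begin{proof}
For a holomorphic section $F$ of $NL$ over $X\times\bB$, put
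$\|F\|^2=\int|F|^2e^{-kU}$. Consider the increasing sequence of subspaces
\[
Z_j=\{\sigma\in H^0(X,NL):\|t^j\sigma\|<\infty\},\qquad j\ge0 .
\]
Choose a basis $(\sigma_i)$ of $\bigcup_jZ_j$ adapted to this filtration, and let
$\lambda_i$ be the least $j$ with $\sigma_i\in Z_j$. Then
$B=\sum|t^{\lambda_i}\sigma_i|^2$ satisfies
\begin{equation}\label{eq-B}
\int_{X\times\bB}Be^{-kU}<\infty .
\end{equation}

Suppose that $F=\sum_jt^jF_j$ has finite norm. By $S^1$-invariance,
$\|F\|^2=\sum_j\|t^jF_j\|^2$, so $F_j\in Z_j$. Hence
$F=\sum_ia_i(t)\,t^{\lambda_i}\sigma_i$ with $a_i$ holomorphic on $\bB$. Since
$U\le0$, the norm $\|F\|$ dominates the unweighted $L^2$ norm. Cauchy's estimates
therefore give $|a_i|\le C\|F\|$ on $\{s\ge1\}$, and so $|F|^2\le C\|F\|^2B$ there.
Applying this to the sections in (A4), we obtain
\[
e^{kU}\le CB\qquad\text{on }X\times\{s\ge1\}.
\]
The $\sigma_i$ have no common zero, because $u_1$ would have a positive Lelong
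number at such a point. They thus define $\rho\in\cH^\NA$, with $e^{N\rho_s}=B$.
We get $\rho_s\ge\frac kNu_s-C\ge u_s-C$. The area form of $\bB$ is a
multiple of $e^{-s}ds\,d\arg t$, so \eqref{eq-B} is the second assertion of
\eqref{eq-approx}.

If $U$ is $\bK$-invariant, each $Z_j$ is stable under $\bK$, hence under $\bG$.
The ideal in question is generated by $\bigoplus_jt^jZ_j$.
\end{proof}

Say that a property holds for \emph{most} $s$ if it holds for all $s\ge1$
outside a set of finite Lebesgue measure. Two such properties hold
simultaneously for most $s$, and in particular along a sequence tending to
infinity.

\begin{lem}\label{lem-jensen}
Let $w_s(x)$ be a measurable function with $w_s\in L^1(\MA(u_s))$ and
$\int_1^\infty\int_Xe^{w_s}\nu\,ds<\infty$. Then
$\int_Xw_s\,\MA(u_s)\le\bfH(u_s)$ for most $s$.
\end{lem}

\begin{proof}
For most $s$ we have $\int e^{w_s}\nu\le1$. We may assume that
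$\bfH(u_s)<\infty$, and write $\MA(u_s)=q\nu$. Jensen's inequality gives
\[
\int w_s\,\MA(u_s)-\bfH(u_s)=\int\log\frac{e^{w_s}}q\;q\nu
\le\log\int e^{w_s}\nu\le0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop-rate}
For most $s$,
\begin{equation}\label{eq-rate}
\int_X(\rho_s-u_s)\MA(u_s)\le\frac{C_0}N\,s+o(s).
\end{equation}
Consequently $0\le\bfE^\NA(\rho)-\bfE'^\infty(U)\le C_0/N$.
\end{prop}

\begin{proof}
Write $N(\rho_s-u_s)=(N\rho_s-ku_s-s)+s+k_0(-u_s)$ and integrate against
$\MA(u_s)$. By Lemma~\ref{lem-jensen} and \eqref{eq-approx}, the first term
contributes at most $\bfH(u_s)\le hs+o(s)$ for most $s$. By \eqref{eq-neg}, the
last contributes at most $(n+1)k_0\ell s$. This proves \eqref{eq-rate}. The upper
bound for $\bfE^\NA(\rho)-\bfE'^\infty(U)$ follows from \eqref{eq-E} and (N1).
The lower bound follows from $u_s\le\rho_s+O(1)$.
\end{proof}

A similar $O(1/N)$ estimate for single potentials of bounded entropy appears in
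\cite{His26}.

\begin{proof}[Proof of Theorem~\ref{thm-max}]
Adding a multiple of $s$ to $u_s$ changes neither the hypothesis nor the
conclusions. By (A1) we may therefore assume that $U$ is sup-normalized. Let
$W$ be a psh ray of linear growth with $W_\NA\le U_\NA$ and
$\lim_{s\to0}w_s\le0$. The function
\[
\Delta(s)=\bfE(\max\{u_s,w_s\})-\bfE(u_s)
\]
is nonnegative, and it is convex by (A1). It tends to $0$ as $s\to0$, by upper
semicontinuity of $\bfE$. So $\Delta(s)/s$ is nondecreasing.

For each $N$, Lemmas~\ref{lem-approx} and \ref{lem-lelong} give
$W_\NA\le U_\NA\le\rho$, and then $\max\{u_s,w_s\}\le\rho_s+O(1)$. By
Proposition~\ref{prop-rate}, $\lim_{s\to\infty}\Delta(s)/s\le C_0/N$. Since $N$
is arbitrary, $\Delta\equiv0$. Thus $\max\{u_s,w_s\}=u_s$, and $U$ is maximal.

From $U_\NA\le\rho$ we also get $\bfE^\NA(U_\NA)\le\bfE'^\infty(U)+C_0/N$ for
all $N$. Conversely, let $\chi\in\cH^\NA$ with $\chi\ge U_\NA$. Then
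$u_s\le\chi_s+O(1)$, so $\bfE'^\infty(U)\le\bfE^\NA(\chi)$. Taking the infimum
over $\chi$ finishes the proof.
\end{proof}

\section{From the entropy of a ray to the entropy of a model}\label{sec-model}

Assume now that $U$ is also $\bK$-invariant, and let $\rho$ be as in
Lemma~\ref{lem-approx}. Functorial resolution \cite{Kol} gives a
$\bG$-equivariant SNC model $\pi:\cX\to X\times\bC$ on which the ideal
$(t^{\lambda_i}\sigma_i)$ is invertible. Then $\rho=f_{D}$ for a
$\bG$-invariant divisor $D$. Write $K_{\cX/X\times\bC}=\sum c_iE_i$ and set
\[
K^{\log}=K_{\cX/X\times\bC}+\cX_{0,\rm red}-\cX_0=\sum(c_i+1-b_i)E_i,\qquad
A_\cX=f_{K^{\log}} .
\]
The standard identity $A_{X\times\bC}(G(v))=A_X(v)+1$ gives
$A_\cX(v_i)=A_X(v_i)$. In particular $K^{\log}$ is effective, $A_\cX\ge0$, and
$A_\cX$ vanishes at the vertex $v_\triv$.

For rational $\eps>0$, consider the $\bG$-equivariant model
$(\cX,\pi^*L+D+\eps K^{\log})$ and its metric
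\[
\phi=P(f),\qquad f=\rho+\eps A_\cX .
\]
The next two lemmas are the outer inequalities of \eqref{eq-chain}. Put
\[
\delta=\eps h+C_0/N .
\]

\begin{lem}\label{lem-upper}
Every $\chi\in\cH^\NA$ with $\chi\le f$ satisfies
$\bfE^\NA(\chi)-\bfE'^\infty(U)\le\delta$. The same bound holds for $\phi$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a Green function of $K^{\log}$, and let $\eta>0$. In a chart of
$\cX$, the measure $e^{\Gamma}|t|^{2\eta-2}\,dV_{X\times\bC}$ has density
comparable to
\[
\prod_i|z_i|^{-2(c_i+1-b_i)}\,|z_i|^{(2\eta-2)b_i}\,|z_i|^{2c_i}
=\prod_i|z_i|^{2\eta b_i-2}.
\]
This is locally integrable, so
$\int_1^\infty\int_Xe^{\Gamma_s-\eta s}\nu\,ds<\infty$. By
Lemma~\ref{lem-jensen},
\[
\int_X\Gamma_s\,\MA(u_s)\le(h+\eta)s+o(s)\qquad\text{for most }s .
\]
Lemma~\ref{lem-lelong} gives $\chi_s\le\rho_s+\eps\Gamma_s+O(1)$. By \eqref{eq-E}
and \eqref{eq-rate}, for most $s$,
\begin{align*}
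\bfE(\chi_s)-\bfE(u_s)
&\le\int(\rho_s-u_s)\MA(u_s)+\eps\int\Gamma_s\,\MA(u_s)+O(1)\\
&\le(\delta+\eps\eta)s+o(s).
\end{align*}
Divide by $s$, let $s\to\infty$, and then let $\eta\to0$. The assertion about
$\phi$ follows from (N1) and (N2).
\end{proof}

\begin{lem}\label{lem-lower}
We have $\eps\,\bfH^\NA(\phi)\le\bfE^\NA(\phi)-\bfE^\NA(\rho)$.
\end{lem}

\begin{proof}
Let $q\ge0$ be a continuous function on $X^\NA$ that vanishes at the vertices of
$\cX$. By Lemma~\ref{lem-lelong}, any $\chi\in\cH^\NA$ with $\chi\le f+q$
satisfies $\chi\le f$. So $P(f+q)=\phi$, and (N3) gives
\[
\int(f-\phi)\,\MA^\NA(\phi)+\int q\,\MA^\NA(\phi)=0 .
\]
Both terms are nonnegative, so both vanish. Since $q$ is arbitrary, Urysohn's
lemma shows that the Radon measure $\MA^\NA(\phi)$ is carried by the vertices.
There $A_X=A_\cX$. Using (N1) in the last step, we obtain
\begin{align*}
\eps\,\bfH^\NA(\phi)&=\int(f-\rho)\,\MA^\NA(\phi)
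=\int(\phi-\rho)\,\MA^\NA(\phi)\\
&\le\bfE^\NA(\phi)-\bfE^\NA(\rho).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-model}]
The two lemmas and the inequality $\bfE^\NA(\rho)\ge\bfE'^\infty(U)$ give
\eqref{eq-chain}. Hence
\begin{equation}\label{eq-H}
\bfH^\NA(\phi)\le h+\frac{C_0}{\eps N}.
\end{equation}

By (N2), $\phi$ is a uniform limit of $\bG$-invariant functions
$\chi\in\cH^\NA$ with $\chi\le f$. Replacing $\chi$ by $\max\{\chi,\rho\}$, we may
assume that $\rho\le\chi\le\phi$. Fix one such $\chi$. We have
$\chi(v_\triv)\le f(v_\triv)=\rho(v_\triv)\le0$, so its weights in \eqref{eq-FS}
are nonnegative and $\chi_s$ is bounded above. Also
$u_s\le\rho_s+O(1)\le\chi_s+O(1)$. With Lemma~\ref{lem-upper}, this shows that for
some constant $c$,
\begin{equation}\label{eq-sandwich}
u_s-c\le\chi_s\le c,\qquad \bfE(\chi_s)-\bfE(u_s)\le\delta s+o(s)\qquad(s\ge1).
\end{equation}

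Apply Lemma~\ref{lem-J} to $u_s-2c\le\chi_s-c\le0$. It gives
$|\cJ(\chi_s)-\cJ(u_s)|\le C\sqrt{\delta\ell}\,s+o(s)$. Since
$\bfH(u_s)=\bfM(u_s)-\cJ(u_s)$, it follows from (N1) that
\begin{equation}\label{eq-hJ}
h+\cJ^\NA(\chi)\le\bfM'^\infty(U)+C\sqrt{\delta\ell}.
\end{equation}

Next, let $g\in\bT$. By \eqref{eq-action} and \eqref{eq-sandwich}, the potential
$g\cdot\chi_s+c$ lies above $g\cdot u_s$, and their energies differ by
$\bfE(\chi_s)+c-\bfE(u_s)$. Thus
$\bfJ(g\cdot\chi_s)\ge\bfJ(g\cdot u_s)-\delta s-o(s)$. Taking $g=g_\xi(s)$ and
using \eqref{eq-twist}, we find
\begin{equation}\label{eq-Jxi}
\bfJ^\NA(\chi_\xi)\ge\bfJ'^\infty(U_\xi)-\delta\qquad\text{for all }\xi\in N_\bR .
\end{equation}

Letting $\chi\to\phi$ uniformly, we see that \eqref{eq-hJ} and \eqref{eq-Jxi} hold
for $\phi$. Combined with \eqref{eq-H}, this gives
\[
\bfM^\NA(\phi)\le\bfM'^\infty(U)+\frac{C_0}{\eps N}+C\sqrt{\delta\ell},\qquad
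\bfJ^\NA_\bT(\phi)\ge\inf_\xi\bfJ'^\infty(U_\xi)-\delta .
\]
Now choose $\eps=1/m$ and $N=m^2>k_0$, so that $\delta\le(h+C_0)/m$.
\end{proof}

\section{Existence of cscK metrics}\label{sec-exist}

It remains to produce a destabilizing ray. The construction is the one of
\cite{BBJ,DH}, with the torus handled as in \cite[\S6]{Li}. We include it for
completeness.

\begin{proof}[Proof of Theorem~\ref{thm-exist}]
By (A3), it suffices to prove that $\bfM$ is $\bG$-coercive.

\medskip\noindent
{\bf Step 1: $\bfM$ is $\bT$-invariant.}
For a $\bK$-invariant K\"ahler potential $u$ we have
$\bfM(g_\xi(s)\cdot u)=\bfM(u)+s\,\Fut(\xi)$, where the Futaki invariant
$\Fut$ is linear on $N_\bR$. For $\xi\in N_\bZ$, the number $\Fut(\xi)$ equals
$\bfM^\NA$ of the corresponding product test configuration
\cite{BHJ17,BHJ19}, which is a $\bG$-equivariant model. Stability gives
$\Fut\ge0$ on $N_\bZ$, so $\Fut=0$. Since $\bT$ is generated by $\bT\cap\bK$ and
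the $g_\xi(s)$, we get $\bfM(g\cdot u)=\bfM(u)$ for all $g\in\bT$.

\medskip\noindent
{\bf Step 2: the ray.}
Suppose that $\bfM$ is not $\bG$-coercive. Then there are $\bK$-invariant
K\"ahler potentials $u^j$ with $\bfM(u^j)\le j^{-1}\bfJ_\bT(u^j)-j$. By Step 1 we
may move $u^j$ by $\bT$ and add a constant, so that
\[
\sup_Xu^j=0,\qquad S_j:=-\bfE(u^j)=\bfJ(u^j)\le\bfJ_\bT(u^j)+1 .
\]
Lemma~\ref{lem-J} and $\bfH\ge0$ give $-CS_j\le\bfM(u^j)\le S_j/j-j$. Hence
$S_j\to\infty$.

Let $\{u^j_s\}_{0\le s\le S_j}$ be the geodesic from $0$ to $u^j$. It is
$\bK$-invariant, sup-normalized, and of unit $d_1$-speed, with
$\bfE(u^j_s)=-s$. Convexity gives $\bfM(u^j_s)\le s/j$, and then
Lemma~\ref{lem-J} gives $\bfH(u^j_s)\le(1+C)s$. By (A1), $\bfJ$ is linear along
each twisted geodesic. Therefore, for every $\xi\in N_\bR$,
\[
\bfJ(g_\xi(s)\cdot u^j_s)=\frac s{S_j}\,\bfJ(g_\xi(S_j)\cdot u^j)
\ge s\,\frac{S_j-1}{S_j}.
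\]
By (A2) and the Arzel\`a--Ascoli theorem, a subsequence converges in $d_1$,
locally uniformly in $s$, to a $\bK$-invariant sup-normalized geodesic ray $U$.
Since $\bfM$ is lower semicontinuous and $\bfJ$ is continuous,
\[
\bfM'^\infty(U)\le0,\qquad \bfJ'^\infty(U_\xi)\ge1\quad\text{for all }\xi\in N_\bR .
\]

\medskip\noindent
{\bf Step 3: the contradiction.}
Apply the stability hypothesis to the models given by Theorem~\ref{thm-model}
for this ray:
\[
\gamma\Bigl(1-\frac Cm\Bigr)\le\gamma\,\bfJ^\NA_\bT(\phi_m)
\le\bfM^\NA(\phi_m)\le\frac C{\sqrt m}.
\]
This is false for large $m$.
\end{proof}

\end{document}
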